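# Lorenz-like attractors with arbitrarily many wings due to bifurcations of a periodic orbit with multipliers $(-1,i,-i)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bifurcation of a periodic orbit with multipliers $(-1,i,-i)$ creates infinitely many types of pseudohyperbolic attractors. Under two inequalities on the normal form coefficients, every analytic three-parameter unfolding has, for each $k\ge1$, a connected attractor with $4k$ wings. It also has an attractor with two components of $2k$ wings each. Both exist in open parameter sets that accumulate at the bifurcation point. Their position and limit shape are given by cycles of an explicit unimodal map. The result applies to the orientation-reversing three-dimensional Hénon map. The proof does not use a computer.

*Keywords:* Lorenz attractor, Simó angel, pseudohyperbolicity, Hénon map, delayed loss of stability.

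## 1. Introduction

It has been known since the work of Arneodo, Coullet, Spiegel and Tresser [1] that a local bifurcation with three critical exponents can produce chaos. In the presence of a symmetry it can produce a Lorenz attractor [2]. Chaos is then robust, because the attractor is pseudohyperbolic in the sense of Turaev and Shilnikov [3, 4].

Karatetskaia, Kazakov, Safonov and Turaev [5] studied the multipliers $(-1,i,-i)$. They found numerically three types of pseudohyperbolic attractors in the Hénon map
$$\bar x=y,\qquad \bar y=z,\qquad \bar z=M_1+Bx+M_2y-z^2 \tag{1}$$
near $(B,M_1,M_2)=(-1,7/4,-1)$. These are a period-2 Lorenz attractor and the two- and four-winged Simó angels. The last one had first been observed in [7].

Let $F$ be a real-analytic three-parameter family of local diffeomorphisms of $\mathbb R^3$. Suppose it has a fixed point $O$ with multipliers $-e^{\mu}$ and $\pm ie^{-\gamma\pm i\beta}$, and that the small numbers $\gamma,\beta,\mu$ can be taken as the parameters. Put $u=x+iy$, $u^*=x-iy$ and $S(u,z)=(iu,-z)$. Up to any finite order, $F$ is conjugate to the composition of $S$ with the time-1 map of an $S$-symmetric system
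$$\dot u=(-\gamma+i\beta)u+a_0zu^*+O_3,\qquad \dot z=\mu z+2\operatorname{Re}(b_0u^2)+b_1z^3+b_2z|u|^2+O_4 . \tag{2}$$
We assume that at the bifurcation point
$$b_1<0,\qquad \operatorname{Re}(a_0b_0)<0. \tag{3}$$

The closest rigorous results are in the companion paper [6], whose main theorems concern the vector field (2). When $b_1<0$ and $\operatorname{Im}(a_0b_0)\neq0$, Lorenz attractors are obtained there from the computer-assisted theorem of [8]. Under (3), for each small $\mu>0$, regions with Lorenz attractors and Simó angels are shown to adjoin a "stem point". At this point the separatrices of two saddles $O^\pm$ tend to $O$ after one round. Cascades of more complicated Lorenz attractors in the Shimizu–Morioka model are described in [9] with the help of numerics and model maps.

We go beyond these results in two ways. First, we find stem points with any number of rounds, and attractors near each of them. Second, we prove that these attractors exist for the map $F$ itself. This does not follow from robustness alone: the orbits come closer to the $z$-axis than any power of $\mu$, and the normal form remainder need not preserve this axis.

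To state the result, put for $\mu>0$
$$\tau=|a_0|\sqrt{\mu/|b_1|},\qquad \varepsilon=\mu/\tau,\qquad \rho=\gamma/\tau,\qquad \omega=\beta/\tau .$$
For $1/3\le\rho<3/5$ let
$$G(s)=-\rho\ln s-\tfrac{1-\rho}2\ln(1-s)+\tfrac{1+\rho}2\ln(1+s),\qquad\text{so that}\quad G'(s)=\frac{s-\rho}{s-s^3}.$$
Define the decreasing homeomorphism $E:[0,\rho]\to[\rho,1]$ by $G(E(s))=G(s)$ and $E(0)=1$. Then
$$f_\rho(s)=E(|2\rho-s|)$$
maps $[\rho,1]$ into itself, and it is unimodal for $\rho<1/2$. Write $s_j=f_\rho^j(1)$.

We call $\rho_*\in(1/3,1/2]$ a *stem value of order $k$* if $s_j\ne2\rho$ at $\rho_*$ for $0\le j<k-1$, and $s_{k-1}-2\rho$ has an isolated zero at $\rho_*$ where it changes sign. The *skeleton* of $\rho_*$ is the union of the segment $\{u=0,\ |z|\le1\}$, the $k$ distinct circles
$$y=0,\quad x^2+(z-\rho_*)^2=(s_j-\rho_*)^2,\qquad j=0,\dots,k-1,$$
and their images under $S$. The axis cuts these circles into $4k$ half-circles, which we call *wings*.

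**Theorem 1.** *Stem values of every order $k\geq1$ exist. Assume (3), fix a stem value $\rho_*$ of order $k$, and choose one of two types, "Lorenz" or "Simó". Then for every small $\mu>0$ there is $\rho(\mu)$, tending to $\rho_*$ as $\mu\to0$, with the following property. At*
$$\gamma=\rho(\mu)\,\tau,\qquad \beta=\mu\ln(1/\varepsilon),$$
*the map $F$, and every map sufficiently $C^1$-close to it, has an absorbing domain $D$ of diameter $O(\sqrt\mu)$ such that:*

*(a) the maximal invariant set in $D$ is pseudohyperbolic;*

*(b) $D$ contains exactly one attractor $\mathcal A$, and $\mathcal A$ contains a saddle orbit $\{O^+,O^-\}$ of period 2 together with its unstable manifold;*

*(c) for the Simó type $\mathcal A$ is connected, and for the Lorenz type it has two connected components, which the map interchanges;*

*(d) in the rescaled coordinates of Section 3, $\mathcal A$ tends to the $4k$-winged skeleton in the Hausdorff metric as $\mu\to0$. For the Lorenz type, each component accounts for $2k$ wings.*

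**Theorem 2.** *The Hénon map (1) satisfies the assumptions of Theorem 1, with $\tau=\sqrt{2\mu}$. Hence, for every $k$ and both types, it has such attractors on an open set of parameters accumulating at $(-1,7/4,-1)$.*

The case $k=1$ gives the period-2 Lorenz attractor and the four-winged Simó angel. The Lorenz type with $k=2$ has the pattern of the two-winged angel: a component contains only one saddle, but its loops lie alternately near the two planes $y=0$ and $x=0$. (The names in [5] count separatrices, whereas we count loops.) The other cases do not occur in [5, 6]. We do not claim that our parameter sets are connected to the regions computed in [5], and we do not study homoclinic tangencies.

Several ideas come from earlier work.

- Hughes and Proctor [10] reduced a slow passage along an invariant axis to an interval map, and noted its sensitivity to perturbations.
- Creating attractors near a stem point, and changing the metric to see the expansion, are ideas of [6].
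- Our limit return map is the logarithmic map studied in [11].
- Using area growth to reach the saddle goes back to [3, 4].
- The iteration in Lemma 5 is of the kind introduced by Neishtadt [12].

Section 2 gives the definitions and a geometric model. Section 3 verifies the model for the normal form with a class of time-periodic perturbations. Section 4 shows that analytic maps belong to this class and treats the Hénon map.

## 2. Main definitions

**Definition 1.** A compact invariant set of a three-dimensional diffeomorphism is *pseudohyperbolic* if it has a continuous invariant dominated splitting $E^{ss}\oplus E^{cu}$, with $\dim E^{cu}=2$, such that vectors in $E^{ss}$ are contracted and areas in $E^{cu}$ are expanded, both uniformly and exponentially.

Every orbit in such a set has a positive top Lyapunov exponent.

**Definition 2.** As in [3, 5], an *attractor* is a compact chain-transitive invariant set which is stable: pseudo-orbits that start on it and have sufficiently small jumps stay in any prescribed neighborhood of it.

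An *absorbing domain* is a bounded, open, forward-invariant set whose closure is mapped into it by some iterate.

### 2.1. Geometric model for the multi-winged attractors

Consider a time-periodic system in $\mathbb R^3$ that is $C^1$ in the phase variables, has negative divergence, and depends on a small $\varepsilon>0$. The error terms in the following assumptions are estimated with their first derivatives in the phase variables, uniformly in time.

**(A1)** There are two disjoint boxes $V^\pm$, each with coordinates $|X|\le1$, $|Y|\le1$, $|Z|\le2/\nu$, in which
$$(\dot X,\dot Y,\dot Z)=(\lambda X,\,-\lambda'Y,\,-\nu\lambda Z)+O(\varepsilon^{10}).$$
Here $1/4\le\lambda\le1\le\lambda'\le2$ and $\varepsilon\le\nu\le10\varepsilon$.

**(A2)** For some $T>0$ and any initial time, the shift by time $T$ takes the collar $1-\varepsilon^4\le|X|\le1$ of each box into a box by the formula
$$(\bar X,\bar Y,\bar Z)=\Big(\pm\varepsilon^2X\big(Z|X|^\nu-\nu^{-1}\big),\ 0,\ \nu^{-1}\varepsilon^{-2\nu}|X|^{-\nu}\Big)+O(\varepsilon^{10}).$$
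For the *Simó type*, each collar goes to the other box. For the *Lorenz type*, it goes to its own box, and orbits from one box never visit the other.

By (A1), each box contains one saddle periodic orbit $O^\pm$, and the orbits that never leave the box form its local stable manifold. All other orbits leave through the *exit faces* $X=\pm1$. We regard these faces as cross-sections of the extended phase space, with coordinates $(t,Y,Z)$ and with $t$ taken modulo the period. The local unstable manifold meets each exit face in a closed curve. Orbits that stay long in the box exit near these curves.

**Proposition 1.** *For small $\varepsilon$, the period map $H$ has an absorbing domain $D$ whose maximal invariant set is pseudohyperbolic. The only attractors in $D$ are connected sets $\mathcal A^\pm\supset W^u(O^\pm)$. They are disjoint for the Lorenz type and coincide for the Simó type.*

*Proof. Step 1: the return map.* Take the union of all forward orbits of the interiors of $V^\pm$. Its closure consists of forward orbits of the closed boxes. By (A1) and (A2), each of these orbits enters the interior of a box. By compactness, the slice $D$ of the union at $t=0$ is an absorbing domain.

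Put $h=Z-1/\nu$ on the exit faces. Suppose an orbit leaves a face, travels for time $T$, and then spends time $s$ in a box before its next exit. Put $q=2\ln(1/\varepsilon)-\lambda s$. Integrating (A1) gives
$$|h|=e^q+O(\varepsilon^8),\qquad h_{\rm new}=\frac{e^{\nu q}-1}{\nu}+O(\varepsilon^9),\qquad Y_{\rm new}=O(\varepsilon^{10}). \tag{4}$$
In particular $q\le\ln(1/\varepsilon)+O(1)$, so $s>1$.

*Step 2: pseudohyperbolicity.* We mark tangent vectors with hats. The cone $\mathcal C=\{|\hat Y|\le|(\hat X,\hat Z)|\}$ is strictly invariant in the boxes. In (A2),
$$\frac{\partial(\bar X,\bar Z)}{\partial(X,Z)}=\begin{pmatrix}O(\varepsilon)&\pm\varepsilon^2(1+o(1))\\ \pm1+o(1)&O(\varepsilon^{10})\end{pmatrix}, \tag{5}$$
and all other derivatives are $O(\varepsilon^{10})$. The least singular value of (5) is of order $\varepsilon^2$, so this map also takes $\mathcal C$ strictly into itself.

Up to bounded factors at the ends, the derivative along any orbit is therefore a product of matrices from a compact set that strictly preserves $\mathcal C$. For such products, the ratio of the third singular value to the second decays uniformly and exponentially [13, Theorem B]. On a compact invariant set, this decay implies a dominated splitting with two-dimensional $E^{cu}$ [13, Theorem A].

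Measure area on planes in $\mathcal C$ by $|dX\wedge dZ|/(1+h^2)$. By (5) and (A1), one return multiplies $|dX\wedge dZ|$ by $(1+o(1))e^{-(1-\nu')q}$, where $\nu'=O(\varepsilon)$. By (4), the weighted area is multiplied by at least
$$(1-o(1))\,e^{\nu'q}\,\frac{2\cosh q}{1+q^2}\ \ge\ 1.42\ >\ \sqrt2 . \tag{6}$$
For $|q|\ge10$ the inequality is clear. For $|q|\le10$ use
$$2\cosh q\ge2+q^2+q^4/12\ge1.43\,(1+q^2),$$
which holds because $0.43^2<0.57/3$.

The left side of (6) grows exponentially as $s\to\infty$. Areas also grow exponentially during an incomplete stay in a box. So the maximal area growth, which is comparable to the growth on $E^{cu}$, is uniformly exponential in time. Since the divergence is negative, $E^{ss}$ is contracted.

*Step 3: a disc has many itineraries.* Let $Q_0$ be a disc in an exit face on which $Y$ is constant and $|Y|\le\varepsilon^9$. The *itinerary* of a point is the sequence of faces through which it exits. We claim that on the set of points with a given itinerary of length $n$, the $n$-th return followed by the projection to $(t,Z)$ is injective.

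Lift time to $\mathbb R$ and take two distinct such orbits. We show by induction that at each exit one of the following holds:

1. the exit times differ by more than $\varepsilon^5$;
2. at the earlier exit time, the difference of the two solutions is a nonzero vector in $\mathcal C$.

For the initial points this follows from (A1). By the mean value theorem, the difference of two solutions stays in $\mathcal C$ while both remain in a box.

Suppose alternative 1 fails at some exit. Then both points lie in one convex half of the collar. The average of the matrices (5) along a segment has the same form, so the difference is still in $\mathcal C$ after time $T$. Hence alternative 2 holds at the next exit.

Suppose alternative 1 holds, and consider the moment when the later orbit completes its time $T$. If the earlier orbit has already exited again, alternative 1 persists, because $s>1$. Otherwise the two $Z$-coordinates differ by at least $c\varepsilon^5$, while both $Y$-coordinates are $O(\varepsilon^{10})$. This gives alternative 2 at the next exit.

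Neither alternative allows equal values of $(t,Z)$, so the claim follows.

The projected $n$-th return has Jacobian at least $c\cdot1.42^n$ with respect to $|dt\wedge dZ|/(1+h^2)$. Indeed, the tangent plane of the surface and the extended vector field span a three-dimensional space, whose intersection with $\{dt=0\}$ is a plane in $\mathcal C$. Evaluating $dt\wedge dX\wedge dZ$ on this space shows that the Jacobian equals the area factor of Step 2 times the ratio of the values of $|\dot X|$ at the two ends.

The stable manifolds have zero volume, so almost every disc $Q_0$ meets them in a null set. The $(t,Z)$-cylinder has finite area. Hence such a disc has at least $c\cdot1.42^n$ itineraries of length $n$.

*Step 4: the attractors.* Let $\mathcal W$ be an open set that meets $D$ and satisfies $H(\overline{\mathcal W})\subset\mathcal W$. We claim that it contains both saddles for the Simó type. For the Lorenz type, it contains the saddle of each box that its orbits visit.

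We identify $\mathcal W$ with its suspension, which contains a disc $Q_0$ as in Step 3. If $\mathcal W$ meets the stable manifold of a saddle, then it contains this saddle and its unstable manifold.

Let $Q\subset\mathcal W$ be a connected subset of an exit face. If all its orbits exit again, its image is connected and lies in one face. Otherwise, add to its image in each of the two faces the closed curve of the unstable manifold in that face. This gives two subsets of $\mathcal W$, and each is connected. Indeed, a nonempty relatively open and closed subset missing the curve would have a proper open and closed preimage in $Q$.

So the number of connected sets needed to follow $Q_0$ at most doubles at a box whose saddle is in $\mathcal W$, and does not grow at any other box. If the claim failed, $Q_0$ would have $O(2^{n/2})$ itineraries. This contradicts Step 3.

Apply the claim to the set of endpoints of pseudo-orbits that start at a given point of $D$ and have jumps smaller than a given number. It shows that the relevant saddles can be reached from every point of $D$ with arbitrarily small jumps.

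Let $\mathcal A^\pm$ be the set of points reachable from $O^\pm$ with arbitrarily small jumps. It is stable, and it is chain-transitive because each of its points can reach $O^\pm$. Every attractor in $D$ contains a saddle, so it is one of these sets. They coincide for the Simó type and are disjoint for the Lorenz type.

Finally, $\mathcal A^\pm$ has arbitrarily small neighborhoods $\mathcal W$ as above. The component of $\mathcal W$ containing the fixed point $O^\pm$ is mapped, with its closure, into itself, so it contains $\mathcal A^\pm$. Hence $\mathcal A^\pm$ is connected. ∎

## 3. Multi-winged attractors in the normal form

Put $z_0=\sqrt{\mu/|b_1|}$ and substitute in (2)
$$z\to z_0z,\qquad u\to z_0|a_0|\,|2\operatorname{Re}(a_0b_0)|^{-1/2}e^{\frac i2\arg a_0}\,u,\qquad t\to t/\tau .$$
A polynomial normal form of any order becomes
$$\dot u=(-\rho+i\omega)u+zu^*+\varepsilon U,\qquad \dot z=\varepsilon p(z)-\operatorname{Re}\big((1+i\kappa)u^2\big)+\varepsilon W. \tag{7}$$
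Here $\kappa$ is a real constant, and $U=O(|u|)$ and $W=O(|u|^2)$ are nonlinear polynomial terms with bounded coefficients. The system is $S$-symmetric. The function $p=z-z^3+O(\varepsilon)$ is odd, satisfies $p'(0)=1$, and has a zero $z_*=1+O(\varepsilon)$.

From now on
$$\omega=\varepsilon\ln(1/\varepsilon),\qquad \delta=\varepsilon^N .$$
We allow a time-periodic term $R=(R_u,R_z)$ to be added to (7), provided that on $|u|,|z|\le3$
$$\|R(\cdot,t)\|_{C^2}\le\delta,\qquad |R_u(0,z,t)|+|\partial_zR_u(0,z,t)|\le\exp(-\varepsilon^{-3/2}). \tag{8}$$

**Proposition 2.** *Fix a stem value $\rho_*$ and a type. There is $N$, independent of $U,W,p$, with the following property. For every small $\varepsilon$ there is $\rho=\rho_*+o(1)$ such that system (7), with any term $R$ obeying (8), satisfies (A1) and (A2) with this type and with $V^\mp=SV^\pm$. The union of the orbit segments of duration $T$ from the exit faces tends to the skeleton. Each segment follows $k$ wings.*

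We choose a large integer $M$ first, then $N\gg M$, then $\varepsilon$. Positive constants $c,C$ may change from line to line. An exponent $C$ in $\varepsilon^{\pm C}$ never depends on $M,N,U,W,p$. A quantity bounded by $\varepsilon^{-C}$ is called *tame*.

We use the following elementary estimate.

**Lemma 1.** *Let $Q\ge10$, and let $w(t)$ solve $\dot w=f(w,t)$ on an interval of length at most $Q$. Suppose that its fundamental matrices between times $s\le t$, and $D^2_wf$ in its unit neighborhood, are bounded by $Q$. Change the initial point, and change $f$ in the $C^1$ norm, by at most $\sigma\le Q^{-8}$. Then the solution and the fundamental matrices change by at most $Q^7\sigma$.*

*Proof.* By variation of constants, the difference $\Delta$ of the solutions satisfies $|\Delta|\le Q\sigma+Q\int(\sigma+Q|\Delta|^2)\,dt$. So $|\Delta|\le3Q^2\sigma$. The coefficients of the variational equations then differ by at most $4Q^3\sigma$, and their solutions by at most $8Q^6\sigma$. ∎

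### 3.1. Stem values

**Lemma 2.** *Stem values of every order exist.*

*Proof.* For $k=1$ take $\rho_*=1/2$. Let $k\ge2$ and $1/3\le\rho<1/2$. The map $f_\rho$ takes $[\rho,2\rho]$ increasingly onto $[\rho,1]$. Let $c_0=2\rho$, and let $c_j\in(\rho,2\rho)$, $j\ge1$, be its successive preimages under this branch.

At $\rho=1/3$ we have $s_1=\rho<c_{k-2}$. The formula for $G$ gives
$$1-E(s)\asymp s^\alpha\quad(s\to0),\qquad \alpha=\frac{2\rho}{1-\rho}.$$
Hence $s_1=E(1-2\rho)>2\rho\ge c_{k-2}$ for $\rho$ near $1/2$. The function $s_1-c_{k-2}$ is analytic on $(1/3,1/2)$, so it has an isolated zero where it changes sign. Near this zero, $s_{k-1}-2\rho$ has the same sign as $s_1-c_{k-2}$. ∎

Below, $\rho$ lies in a small closed interval $I$ around $\rho_*$. On $I$ we have $1<\alpha<3$, the numbers $s_j-2\rho$ with $j<k-1$ do not vanish, and $s_{k-1}-2\rho$ vanishes only at $\rho_*$. In Sections 3.2 and 3.3 we take $R=0$.

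### 3.2. Motion along the wings

Let $A(z)$ be the real $2\times2$ matrix of the part of the first equation in (7) that is linear in $u$. The eigenvalues of $A(z_*)$ are $\lambda=1-\rho+o(1)$ and $-\lambda'=-1-\rho+o(1)$. Its unit eigenvectors $e_+$ and $e_-$ have arguments $\omega/2+O(\varepsilon)$ and $\pi/2+O(\omega)$. Write $u=\xi e_++\eta e_-$, and define $\nu$ by $\nu\lambda=-\varepsilon p'(z_*)$.

In the logarithmic coordinates $u=e^{L+i\theta}$,
$$\dot\theta=\omega-z\sin2\theta+O(\varepsilon),\quad \dot L=-\rho+z\cos2\theta+O(\varepsilon),\quad \dot z=\varepsilon p(z)+O(|u|^2). \tag{9}$$
The error terms keep their order under differentiation, and their $L$-derivatives are $O(|u|^2)$.

Let $\Gamma$ be the orbit of the point $(\delta e_+,z_*)$.

**Lemma 3.** *Up to $o(1)$, the orbit $\Gamma$ follows $k$ wings of radii $s_0-\rho,\dots,s_{k-1}-\rho$, joined by segments of the axis. It then reaches $|u|=\delta$ at a time $T_1=O(1/\varepsilon)$, at a point $(u_*,d)$. These data are continuous in $\rho\in I$, and $d=\pm(s_{k-1}-2\rho)+o(1)$ with a fixed sign. If $|d|\le\varepsilon^M$, then:*

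*(a) the value $\theta_*$ of the continuous angle $\theta$ at time $T_1$ is bounded;*

*(b) the fundamental matrices of (9) along $\Gamma$ between times $s\le t$ are tame;*

*(c) the derivatives of $z(T_1)$ with respect to the initial point, at fixed $T_1$, satisfy*
$$a:=-\frac{\partial z(T_1)}{\partial z},\quad c\le|a|\le C,\qquad \delta\,\frac{\partial z(T_1)}{\partial\eta}=O(\varepsilon^{-C}(|d|+\delta)).$$

*Proof.* Fix a small $r>0$, and write $\approx$ for equality up to $O(r^2)+o(1)$. We follow $\Gamma$ through four kinds of stages. Along with it we follow the tangent vector that starts as $\partial_z$, modulo the flow direction.

*Ascent.* Here $|u|$ grows from $\delta$ (the first time) or from $\varepsilon^2$ (later) to $r$, with $z\ge\rho+c$. Since $\omega\gg\varepsilon$, a sector $0\le\theta\le C\omega$ is invariant. The final value of $z$ is $\approx$ the initial one. With $L$ as time,
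$$\frac{d\hat z}{dL}=O(\varepsilon+|u|^2)\hat z+O(\varepsilon|p|+|u|^2)\hat\theta,\qquad \frac{d|\hat\theta|}{dL}\le-|\hat\theta|+C\omega|\hat z|. \tag{10}$$
Suppose that initially $\hat z=O(1)$ and $\hat\theta=O(\ln(1/\varepsilon))$. Then the final $\hat z$ is $\approx$ the initial one, and the final $\hat\theta$ is $o(1)$.

*Wing.* This stage runs from $|u|=r$ back to $|u|=r$ in bounded time. At $\varepsilon=0$ the plane $y=0$ is invariant, and $\dot x=(z-\rho)x$, $\dot z=-x^2$ on it. The orbits are arcs of circles centered at $z=\rho$, and the transition map is $z\mapsto2\rho-z$. By smooth dependence, $\hat z$ changes sign up to $o(1)$, and $\hat\theta$ remains $o(1)$. By (9), we still have $0\le\theta\le C\omega$.

*Descent.* Reset time to $0$ at the end of a wing other than the last. Then $c\le|z|\le\rho-c$. Consider $0\le t\le t_1=C_1\ln(1/\varepsilon)$, with a large constant $C_1$. We have $|u|\le re^{-ct}$, $z\approx z(0)$ and $|u(t_1)|\le\varepsilon^2$. Put
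$$\Lambda_1(t)=\int_0^t\big(|z|-\rho+\varepsilon\operatorname{Re}(U/u)\big)dt,\qquad \tilde x+i\tilde y=e^{-\Lambda_1}u/r .$$

If $z>0$, the angle stays $O(\omega)$ and $|\tilde x+i\tilde y|\asymp1$. If $z<0$, then
$$\dot{\tilde x}=-2|z|\tilde x-\tilde\omega\tilde y,\qquad \dot{\tilde y}=\tilde\omega\tilde x,\qquad \tilde\omega=\omega+O(\varepsilon).$$
The norm of this solution does not increase, so $\tilde x=\tilde x(0)e^{-2\int|z|}+O(\omega)$. Since $0\le\tilde y(0)\le C\omega$, we get $|\tilde y|\le C\omega$ throughout, and $\tilde y\ge c\omega$ for $t\ge1$. The first equation then gives $\tilde x=O(e^{-ct}+\omega^2)$. Thus $\theta(t_1)=\pi/2+O(\omega)$.

The variational equations give
$$\tfrac d{dt}|\hat u|\le(\dot\Lambda_1+C\varepsilon)|\hat u|+C|u||\hat z|,\qquad \big|\tfrac d{dt}\hat z\big|\le C\varepsilon|\hat z|+C|u||\hat u|. \tag{11}$$
Hence $\hat u=O(r)$ and $\hat z\approx\hat z(0)$. Also
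$$e^{-\Lambda_1(t_1)}|\hat u(t_1)|\le Cr\Big(1+\int_0^{t_1}|\tilde x+i\tilde y|\,dt\Big).$$
For either sign of $z$, this gives $|\hat\theta|+|\hat L|\le C/\omega$ at $t_1$. Applying $S^{-1}$ if necessary, we may now assume $z>0$ and $\theta=O(\omega)$.

*Drift.* This stage lasts until the time $t_2$ when $|u|$ has grown back to $\varepsilon^2$. The angle enters the sector $0\le\theta\le C\omega$ and stays there. By (9), $\varepsilon L-G(z)$ is constant up to $o(1)$. With $z_i=z(t_i)$, we obtain $z_2=E(z_1)+o(1)$ and $t_2-t_1=O(1/\varepsilon)$.

Up to coefficients of order $\varepsilon^4$, the variational equations are
$$\dot{\hat z}=\varepsilon p'\hat z,\qquad \dot{\hat\theta}=-(2z+o(1))\hat\theta+O(\omega)\hat z,\qquad \dot{\hat L}=(1+O(\varepsilon))\hat z+O(\omega)\hat\theta .$$
Since $\varepsilon/\omega\to0$, at time $t_2$ we have
$$\hat z=\frac{p(z_2)}{p(z_1)}\hat z(t_1)+o(1),\qquad \varepsilon\hat L=\frac{z_2-z_1}{p(z_1)}\hat z(t_1)+o(1),\qquad \hat\theta=O(\omega).$$
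Subtract the multiple of the vector field that makes $\hat L=0$. This leaves $\hat\theta=O(\omega/\varepsilon)=O(\ln(1/\varepsilon))$ and
$$\hat z=\frac{p(z_2)(z_1-\rho)}{p(z_1)(z_2-\rho)}\hat z(t_1)+o(1)=E'(z_1)\hat z(t_1)+o(1).$$
These are admissible data for the next ascent, and $E'(z_1)\neq0$.

*Conclusion.* After the $k$-th wing, $|u|$ decreases exponentially to $\delta$ in logarithmic time. Estimate (11) again shows that $\hat z$ changes by $O(r^2)+o(1)$. Since $r$ is arbitrary, the description of $\Gamma$ follows.

Let $|d|\le\varepsilon^M$. On the last descent $|z|\le C(|d|+|u|^2)$, which gives (a).

For (b), consider the drifts, and the parts of the first ascent and last descent where $|u|\le\varepsilon^2$. There $z\cos2\theta\ge-\varepsilon$. So the norm $|\hat z|+\varepsilon|\hat\theta|+\varepsilon^2|\hat L|$ grows at rate $O(\varepsilon)$ for a time $O(1/\varepsilon)$. The remaining pieces last at most $C\ln(1/\varepsilon)$, with $C$ independent of $M$ and $N$, and Gronwall's inequality applies to them.

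For (c), the multiples of the vector field that we discarded are tame, and its $z$-component at $T_1$ is $O(|d|+\delta)$. So $|a|$ is $\approx$ a product of $k-1$ nonzero values of $|E'|$.

Finally, $p(z)=O(|u|^2)$ on the first ascent. By (10), the vector $\delta\,\partial_\eta$ is $O(\delta)$ modulo the flow direction at the end of this ascent. Together with (b), this proves the last estimate. ∎

### 3.3. The passage from $O$ to $O^+$

By Lemma 3, $d$ takes opposite signs at the ends of $I$. Choose $d>0$ for the Lorenz type and $d<0$ for the Simó type. In the second case, apply $S^{-1}$ to the endpoint of $\Gamma$ and keep the notation $u_*,\theta_*,d,a$.

In both cases there is an interval $I_\varepsilon\subset I$ on which
$$\varepsilon^{M+1}\le d\le\varepsilon^M,$$
with the two bounds attained at its ends. This interval shrinks to $\rho_*$ as $\varepsilon\to0$.

Consider the system linearized along the axis,
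$$\dot z=\varepsilon p(z),\qquad \dot u=A(z)u. \tag{12}$$
Let $z_d(t)$ be the solution with $z_d(0)=d$, and let $\Phi(t)$ be the fundamental matrix for $u$ along it, with $\Phi(0)=\mathrm{Id}$. Put $v(t)=z_*-z_d(t)$ and $K(t)=\|\xi\circ\Phi(t)\|$.

By the symmetry, $A(z)u=A_1u+A_2u^*$, where $A_1=-\rho+i\omega+O(\varepsilon z^2)$ and $A_2=z(1+O(\varepsilon))$. Put
$$g(z)=\operatorname{Re}A_1+|A_2|,\qquad \Lambda(t)=\int_0^tg(z_d)\,dt .$$
Then $\frac d{dt}\ln|u|\le g(z)$ for every solution of (12).

We work in the time window where $z_d\ge0.9$ and $v\ge d^3$. There $t=O(\varepsilon^{-1}\ln(1/d))$, and integration of $g/p$ gives
$$\varepsilon\Lambda(t)=\rho\ln d-\tfrac{1-\rho}2\ln v(t)+O(1). \tag{13}$$

**Lemma 4.** *In this window:*

*(a) $\varepsilon^Ce^{\Lambda}\le K\le2e^{\Lambda}$;*

*(b) $\eta\circ\Phi=m\;\xi\circ\Phi+O(e^{-c/\varepsilon}K)$, with a scalar $m(t)=O(v(t))$;*

*(c) $\xi(\Phi u)=\pm K|u|\sin(\arg u-\psi)$, where $\psi$ is continuous in $(t,\rho)$ and*
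$$\psi=-\frac\omega\varepsilon\Big(\ln\frac\omega d+O(1)\Big).$$

*Proof.* For (12) we have $\dot\theta=\omega-z\sin2\theta+O(\varepsilon z)$. When $z\ge10\omega$, the region $|\theta|\le\omega/z$ is forward invariant. Take the solution $u_+$ with $|u_+(0)|=1$ that has $\theta=0$ when $z=10\omega$.

The growth rate of $u_+$ falls short of $g$ by $O(z)$ while $z\le10\omega$, and by $O(\omega^2/z)$ afterwards. Both losses have time integral $O(\omega/\varepsilon)=O(\ln(1/\varepsilon))$. This proves (a).

Put $m=\eta(u_+)/\xi(u_+)$. This ratio is bounded and satisfies $\dot m=-(\lambda+\lambda')m+O(v)$. Since $v$ varies slowly, $m=O(v)$. The covector $\eta\circ\Phi-m\,\xi\circ\Phi$ has norm $O(\det\Phi/|u_+|)$, and $\det\Phi\le e^{2\Lambda-c/\varepsilon}$. This proves (b).

The angle $\psi$ is found by integrating the direction $e_-$ backwards to time $0$. The sector $|\theta-\pi/2|\le\pi/8$ is backward invariant while $z\ge10\omega$. The remaining time is $\varepsilon^{-1}(\ln(\omega/d)+O(1))$, and during it $\dot\theta=\omega+O(z)$. This proves (c). ∎

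### 3.4. Verification of the geometric model

*Proof of Proposition 2. Step 1: the choice of $\rho$.* Put $\ell=a\omega/(\varepsilon d)$. Define $T_2$ and $v_0$ by
$$v_0=\varepsilon^{2\nu}v(T_2),\qquad K(T_2)\,|\ell|\,\nu v_0=\varepsilon^2. \tag{14}$$
By Lemma 4(b), $\dot K/K=z_d-\rho+o(1)$, whereas $\dot v/v=O(\varepsilon)$. So $Kv$ is strictly increasing in the window. By (13), it is exponentially small at the first end and exponentially large at the second. Thus (14) has a unique solution, and it is continuous in $\rho\in I_\varepsilon$.

By (14) and Lemma 4(a), $\varepsilon\Lambda(T_2)=o(1)$. Hence (13) gives
$$v_0\asymp d^{\alpha}.$$
Since $\alpha>1$, we can fix $M$ so large that each of the finitely many errors below of the form $\vartheta=\varepsilon^{-C}(d+v_0/d)$ is at most $\varepsilon^{10}$.

By Lemma 4(c), the values of $\psi(T_2)$ at the two ends of $I_\varepsilon$ differ by $(1+o(1))\ln^2(1/\varepsilon)$. The quantities $\theta_*$ and $\ell v_0$ are bounded. By continuity, we can fix $\rho\in I_\varepsilon$ such that
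$$\theta_*-\psi(T_2)-\ell v_0\in\pi\mathbb Z. \tag{15}$$

*Step 2: the boxes.* Define $V^+$ by the coordinates
$$X=\frac\xi\delta,\qquad Y=\frac{\varepsilon^{10}\eta}{\delta v_0},\qquad Z=\frac{z_*-z}{\nu v_0},$$
and let $V^-=SV^+$. In $V^+$ we have $A(z)-A(z_*)=O(v_0)$ and $\varepsilon p(z)=\nu\lambda(z_*-z)(1+O(v_0))$. The terms nonlinear in $u$, and the term $R$, contribute $O(\varepsilon^{-C}\delta/v_0)$ in $C^1$. So (A1) holds when $N$ is large.

*Step 3: the map on an exit face.* Put $T=T_1+T_2$. First follow (7) for time $T_1$ and (12) for time $T_2$. The neglected terms are restored in Step 4. We start on the face $X=1$, and all estimates include first derivatives in $(Y,Z)$.

By Lemmas 1 and 3, the point $(u_1,\zeta)$ reached at time $T_1$ satisfies
$$\zeta=d+a\nu v_0\,(Z+O(\vartheta)),\qquad \ln(u_1/u_*)=O(\varepsilon^{-C}v_0).$$
Write $\zeta=z_d(t_0)$ and $u_2=\Phi(t_0)^{-1}u_1$. Then
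$$t_0=\frac{a\nu v_0}{\varepsilon d}(Z+O(\vartheta))=O(\vartheta),\qquad \ln\frac{u_2}{u_*}=(\rho-i\omega)t_0+O(\varepsilon^{-C}v_0).$$
Thus $|u_2|=\delta(1+O(\vartheta))$, and by (15)
$$\arg u_2-\psi(T_2)=-\ell\nu v_0\,(Z-\nu^{-1}+O(\vartheta))\pmod\pi .$$

The final point is obtained from $(\Phi(T_2)u_2,\,z_d(T_2))$ by flowing for the time $t_0$ inside the box. This last shift changes the box coordinates by $O(\vartheta)$. Lemma 4(b), (c) and (14) now give
$$(\bar X,\bar Y,\bar Z)=\big(\pm\varepsilon^2(Z-\nu^{-1}),\ 0,\ \nu^{-1}\varepsilon^{-2\nu}\big)+O(\varepsilon^{10}). \tag{16}$$
The other three faces follow by the symmetry.

*Step 4: the neglected terms.* On the first time interval, $|u|\ge e^{-C/\varepsilon}$. By (8), $R$ is $O(\delta)$ in $C^1$ in the logarithmic coordinates. The fundamental matrices are tame by Lemmas 1 and 3.

On the second interval use the coordinates $z$ and $\tilde u=ue^{-\Lambda(t)}/\delta$. System (12) becomes
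$$\dot z=\varepsilon p(z),\qquad \dot{\tilde u}=\big(A(z)-g(z_d(t))\big)\tilde u .$$
On our solutions $z=z_d(t+t_0)$, so $|\tilde u|\le2$. The system is triangular, and its fundamental matrices are bounded by $\varepsilon^{-C}/d$.

The function $\Lambda$ is convex, and $e^{\Lambda(T_2)}$ is bounded by a power of $1/\varepsilon$ that does not depend on $N$. So, for large $N$,
$$\exp(-\varepsilon^{-5/4})\le\delta e^{\Lambda(t)}\le\sqrt\delta,\qquad 0\le t\le T_2 .$$
The upper bound makes the terms nonlinear in $u$ of order $\delta$ in $C^1$ in these coordinates. The lower bound and (8) do the same for $R$.

By Lemma 1, restoring either kind of term changes the map in the box coordinates by at most $\delta\varepsilon^{-C(M)}$ in $C^1$, with $C(M)$ independent of $N$. We fix $N$ so that this is less than $\varepsilon^{10}$.

*Step 5: the collar.* Let $\Psi^t$ be the flow of (7). A point of the collar reaches the exit face at time $s=-\lambda^{-1}\ln|X|+O(\varepsilon^{10})$. Substituting (A1) and (16) into $\Psi^T=\Psi^{-s}\circ\Psi^T\circ\Psi^s$ gives the formula in (A2). Step 4, applied on intervals of lengths $T_1+s$ and $T_2-s$, shows that it remains valid when $R$ is added.

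The orbits considered follow $\Gamma$, or a symmetric copy of it, and then the axis. This gives the statement about the skeleton. For the Lorenz type, the orbits from $V^+$ stay away from $z=-1$, because $s_j<1$ for $1\le j<k$. So they never visit $V^-$. Finally, the divergence is $-2\rho+O(\varepsilon)<0$. ∎

## 4. Multi-winged attractors in analytic maps and in the Hénon map

### 4.1. From the map to a periodic perturbation of the normal form

Take $N$ from Proposition 2 and put $n=N+2$. By the normal form theorem [14], a polynomial change of variables brings $F$ to the composition of $S$ with the time-1 map of an $S$-symmetric polynomial field, up to terms of order $n+1$. After the rescaling,
$$F=(F_u,F_z)=S\circ\Psi^\tau+O(\varepsilon^n) \tag{17}$$
on the complex polydisc $|x|,|y|,|z|\le10$. In this section $u$ stands for the vector $(x,y)$. Recall that $\tau\asymp\varepsilon$.

The remainder in (17) may move the axis by a power of $\varepsilon$, which is too much for (8). We correct this using analyticity and the fact that $z$ drifts along the axis by only $O(\varepsilon^2)$ per iteration.

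**Lemma 5.** *There is a holomorphic function $\varphi=O(\varepsilon^n)$ on $|z|<4$, real for real $z$, such that*
$$F_u(\varphi(z),z)-\varphi\big(F_z(\varphi(z),z)\big)=O(e^{-c/\varepsilon^2}).$$

*Proof.* We have $\partial_uF_u(0,z)=J+O(\varepsilon)$, where $J$ is the rotation by $\pi/2$. Let $P\chi(z)=\chi(-z)$. Since $(J-P)(J+P)=-2$, the operator $\mathcal L=\partial_uF_u(0,z)-P$ has a uniformly bounded inverse on bounded holomorphic functions in any centered disc of radius at most $5$.

Start with $\varphi_0=0$ and define
$$\zeta_j=F_z(\varphi_j,z),\quad \Delta_j=F_u(\varphi_j,z)-\varphi_j(\zeta_j),\quad \chi_j=-\mathcal L^{-1}\Delta_j,\quad \varphi_{j+1}=\varphi_j+\chi_j .$$
Then $\Delta_0=O(\varepsilon^n)$ and
$$\begin{aligned}\Delta_{j+1}={}&\big[F_u(\varphi_{j+1},z)-F_u(\varphi_j,z)-\partial_uF_u(0,z)\chi_j\big]\\&-\big[\chi_j(\zeta_{j+1})-\chi_j(-z)\big]-\big[\varphi_j(\zeta_{j+1})-\varphi_j(\zeta_j)\big].\end{aligned}$$

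Let $\|\cdot\|_j$ be the supremum norm on $|z|<5-j\sigma$, where $\sigma=C_2\varepsilon^2$. As long as $\varphi_j=O(\varepsilon^n)$, we have $\zeta_j=-z+O(\varepsilon^2)$. For large $C_2$, Cauchy's estimate then gives
$$\|\Delta_{j+1}\|_{j+1}\le C\Big(\varepsilon^n+\frac{\varepsilon^2}\sigma+\frac{\varepsilon^n}\sigma\Big)\|\Delta_j\|_j\le\tfrac12\|\Delta_j\|_j .$$
The corrections decrease geometrically, so the bound on $\varphi_j$ persists. Stop after $\lfloor1/\sigma\rfloor$ steps. ∎

*Proof of Theorem 1.* Stem values exist by Lemma 2. Replace $u$ by $u-\varphi(z)$. On a complex polydisc of radius greater than $3$ we can then write
$$S^{-1}F=\Psi^\tau\circ(\mathrm{id}+\Delta),\qquad \Delta=O(\varepsilon^n),\qquad \Delta_u(0,z)=O(e^{-c/\varepsilon^2}).$$
Let $b$ be a smooth function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The isotopy
$$\Psi^t\circ\big(\mathrm{id}+b(t/\tau)\Delta\big),\qquad 0\le t\le\tau,$$
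is generated by (7) plus a term $R=O(\varepsilon^{n-1})$. Since $\Psi^t$ preserves the axis, $R_u(0,z,t)=O(e^{-c/\varepsilon^2})$. Cauchy's estimates give (8).

Extend the system to all $t$ so that it is invariant under $(w,t)\mapsto(S^{-1}w,t+\tau)$. It has period $4\tau$, and its period map is $H=F^4$. Propositions 1 and 2 apply.

The symmetry interchanges the boxes. Hence $F(D)\subset D$, $F(O^\pm)=O^\mp$ and $F(\mathcal A^\pm)=\mathcal A^\mp$. So $\mathcal A=\mathcal A^+\cup\mathcal A^-$ is the only attractor of $F$ in $D$. The dominated splitting for $F^4$ is unique, so it is $F$-invariant. This proves (a), (b) and (c).

By Proposition 2, $D$ lies within $o(1)$ of the skeleton. Conversely, $\mathcal A$ contains the unstable manifolds, whose orbits cross all four exit faces. Sampled with the time step $4\tau\to0$, these orbits become dense in the skeleton. For the Lorenz type, the two faces of one box give $2k$ wings. This proves (d).

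Finally, the same isotopy construction applied to a $C^1$-close map gives a $C^1$-close system. Conditions (A1) and (A2) persist, and so do all the conclusions. ∎

### 4.2. The three-dimensional Hénon map

*Proof of Theorem 2.* At a fixed point $x=y=z=x_0$ of (1), the characteristic polynomial is $\lambda^3+2x_0\lambda^2-M_2\lambda-B$, and $M_1=x_0^2+(1-B-M_2)x_0$. At the bifurcation point, $x_0=1/2$ and $\partial M_1/\partial x_0=4$. The roots $-1,\pm i$ are simple. Therefore $(\gamma,\beta,\mu)$ are local coordinates in the parameter space.

At this point the deviations $q_j=z_j-1/2$ satisfy
$$q_{j+1}+q_j+q_{j-1}+q_{j-2}=-q_j^2 .$$
Substitute $q_j=(-1)^jz+i^ju+(-i)^ju^*+m+\dots$, where $(u,z)$ solves (2) at time $j$ and $m$ is quadratic. Compare the coefficients of $1$, $i^j$ and $(-1)^j$. To the orders that determine $a_0$, $b_0$ and $b_1$, this gives
$$4m=-z^2-2|u|^2,\qquad (2+2i)\dot u=-2zu^*,\qquad -2\dot z=-u^2-u^{*2}-2mz .$$
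Hence $a_0=-(1-i)/2$, $b_0=1/2$ and $b_1=-1/4$, in agreement with [5, 6]. So $\operatorname{Re}(a_0b_0)=-1/4$, condition (3) holds, and $\tau=\sqrt{2\mu}$. Theorem 1 applies. ∎
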